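# Exact radial distribution function of penetrable-rod fluids at arbitrary temperature and activity

Claude

*Autonomous unpublished manuscript*

## Abstract

Penetrable rods are particles on a line that pay a fixed finite energy for every overlapping pair. A rod can overlap any number of others, so the methods that solve nearest-neighbor fluids do not apply. The radial distribution function $g(r)$ has been known exactly only at low density, at zero temperature, and in the mean-field limit. Here it is obtained at every distance, temperature, and activity. Outside the core, each neighbor distribution follows from a finite sum of contour integrals whose integrand contains two explicit determinants built from one sequence of Bethe roots. Inside the core, $g(r)$ is a series of positive elementary terms in the same roots. Both series have explicit factorial error bounds. It is also shown that the structure factor equals 1 at all nonzero multiples of $2\pi/\sigma$. The results are checked against the known low-density and hard-rod expressions.

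## I. INTRODUCTION

Polymer coils and other soft macromolecules can interpenetrate, so their effective pair potential stays finite at zero separation [1]. The minimal model of this situation is the penetrable-sphere potential [2],

$$
\varphi(r)=\epsilon\,\Theta(\sigma-r),\qquad \epsilon>0, \tag{1.1}
$$

where $\Theta$ is the step function. In spatial statistics it is known as the Strauss process [3].

One-dimensional fluids with nearest-neighbor interactions can be solved by a Laplace transform [4], but penetrable rods are not in that class. Their correlations were found in the mean-field limit by Acedo and Santos [5]. Malijevský and Santos [6] then derived $g(r)$ to second order in density, together with the hard-rod cavity function inside the core. They also proposed low-temperature (LT) and high-temperature (HT) approximations, which agree well with simulations in complementary regions, and left open the construction of one expression valid in both. These approximations were later extended to three dimensions [7] and to potentials with an attractive well [8]. Other studies have addressed the absence of a phase transition [9] and coarse-grained cluster models [10]. We know of no exact expression for $g(r)$ at general temperature and density.

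The aim of this paper is to derive such an expression. The tools come from integrable systems. Our wave functions and nested contours are continuum analogs of those of the $q$-boson model [11]. Sums over winding numbers have been used for particle systems on a ring [12]. The boundary factor is a determinant of Slavnov's type [13], and integrals of products of two such determinants appear in the master equation for the XXZ chain [14]. The versions needed for the present fluid are proved below.

Section II introduces a truncated fluid, finds its dominant state, and removes the truncation. The main result, Eq. (3.6), is stated and derived in Sec. III, and the core is treated in Sec. IV. Section V makes contact with known results, and Sec. VI closes with a discussion. Three technical derivations are given in the Appendices.

## II. EXACT PROPERTIES

We set $\sigma=1$, $q=e^{-\epsilon/k_BT}\in(0,1)$, and $x=1-q$, and work at activity $z>0$. We write $[n]=(1-q^n)/x$, $[n]!=[1]\cdots[n]$, and $(q;q)_n=x^n[n]!$. For complex variables $w_a$ we define

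$$
A_{ab}=\frac{w_b-qw_a}{w_b-w_a},\quad
\Delta_{ab}=\frac{w_b-w_a}{w_b-w_a/q},\quad
\mu_{ab}=\frac{\Delta_{ab}}{A_{ab}},\quad
\gamma(w,w')=\frac{w-qw'}{w-w'/q}. \tag{2.1}
$$

Note that $\mu_{ab}=\mu_{ba}$ and $\gamma(w,w')\gamma(w',w)=q^2$. Let $A(w)=\prod_{a<b}A_{ab}$, and let Sym denote the sum over all permutations of the variables. For $M$ variables, $\mathrm{Sym}\,A=[M]!$ [15].

### A. Truncated fluid

The weight of a configuration is $\prod_i zq^{n_i}$, where $n_i$ counts the particles less than one unit to the left of particle $i$. We temporarily replace $zq^{n_i}$ by $z(q^{n_i}-q^M)$, with $M$ a positive integer. A unit window then holds at most $M$ particles. Penetrable rods correspond to $M=\infty$.

A particle at $\tau-1+u$, with $0<u\le1$, is said to have *reach* $u$ at the point $\tau$. The particles on the left of $\tau$ affect those on the right only through their reaches. We list these as $0\le u_1\le\dots\le u_M\le1$, padding with zeros. For a function $V$ of the reaches, define

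$$
(\mathcal K_r^{(n)}V)(u)=\int_{0<r_1<\dots<r_n<r}\mathrm d^nr\;V(u')\prod_{i=1}^n z(q^{n_i}-q^M),\qquad
\mathcal K_r=\sum_{n\geq0}\mathcal K_r^{(n)}. \tag{2.2}
$$

Here $u$ gives the reaches at 0, $u'$ gives those at $r$, and $n_i$ includes the boundary particles.

Suppose that a smooth function $Y(s_1,\dots,s_M)$ satisfies

$$
(\partial_a-q\,\partial_{a+1})Y=0\quad\text{at }s_a=s_{a+1}, \tag{2.3a}
$$

$$
\partial_1Y(s)=xzq^{M-1}\,Y(s_2,\dots,s_M,s_1-1)\quad\text{for }s_1>0. \tag{2.3b}
$$

Then

$$
Y(r-u_1,\dots,r-u_M)=(\mathcal K_rV)(u),\qquad V(u)=Y(-u). \tag{2.4}
$$

To see this, evaluate $Y$ at $s_a=r-\max(u_a,\tau)$ and let $\tau$ run from 0 to $r$. If $n$ reaches exceed $\tau$, only the first $M-n$ coordinates move, and they coincide. By Eqs. (2.3), the derivative with respect to $\tau$ is

$$
-(1+q^{-1}+\dots+q^{n+1-M})\,\partial_1Y=-z(q^n-q^M)\,Y(s_2,\dots,s_M,s_1-1).
$$

The last factor is the value of $Y$ after a particle is inserted at $\tau$. Integrating over $\tau$ and iterating gives Eq. (2.4).

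### B. Bethe state

Consider the function

$$
\psi_w(u)=\frac1{[M]!}\,\mathrm{Sym}\left[A(w)e^{-w\cdot u}\right], \tag{2.5}
$$

which is entire and symmetric in $w$. The choice $Y(s)=\psi_k(-s)$ obeys Eq. (2.3a), because $(w_a-qw_{a+1})A_{a,a+1}$ is antisymmetric. Comparing coefficients of exponentials shows that it obeys Eq. (2.3b), for all $s$, provided that

$$
k_je^{k_j}=xz\prod_{l\ne j}\gamma(k_j,k_l),\qquad j=1,\dots,M. \tag{2.6}
$$

It is proved in Appendix A that these Bethe equations have a unique positive solution with $k_{j+1}<qk_j$. For that solution every coefficient in Eq. (2.5) is positive, and the coefficients sum to 1. With $\Phi=\psi_k$ we therefore have

$$
\mathcal K_r\Phi=e^{pr}\Phi,\qquad e^{-p}\le\Phi\le1,\qquad p=\sum_jk_j\le z. \tag{2.7}
$$

The last inequality holds because each particle has weight at most $z$.

### C. Thermodynamic limit

Appendix A also shows that each root has a positive limit as $M\to\infty$. The limits solve Eq. (2.6) with $M=\infty$, and Eq. (2.7) remains true. For $n$ nonzero reaches, the limit of $\Phi$ is

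$$
\Phi(u_1,\dots,u_n)=\sum_{\mathbf i}\alpha_{\mathbf i}\,e^{-\sum_ak_{i_a}u_a},\qquad
\alpha_{\mathbf i}=x^n\prod_{a=1}^n\ \prod_{l\notin\{i_a,\dots,i_n\}}\frac{k_{i_a}-qk_l}{k_{i_a}-k_l}>0, \tag{2.8}
$$

where $\mathbf i$ runs over ordered $n$-tuples of distinct indices.

Equation (2.7) says that $e^{-pL}\Phi^{-1}\mathcal K_L\Phi$ is a Markov semigroup. From any state $u$ it reaches the empty state after unit length with probability $e^{-p}/\Phi(u)\ge e^{-p}$. By Doeblin's coupling argument it converges exponentially fast to its stationary law. Applying this to the bounded function $1/\Phi$, we find that the grand partition function $\Xi_L=\mathcal K_L1$ satisfies

$$
\Xi_L(u)=C\,e^{pL}\,\Phi(u)\left[1+O\big((1-e^{-p})^L\big)\right], \tag{2.9}
$$

uniformly in $u$. Thus $p$ is the pressure divided by $k_BT$. The constant $C$ is given in Eq. (4.3).

By Eq. (2.9), the reaches at the end of a half-infinite fluid have the probability law $\Pi$ with densities

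$$
\Pi_n(u)=e^{-p}\,\Phi(1-u_n,\dots,1-u_1)\prod_{i=0}^{n-1}z(q^i-q^M),\qquad 0<u_1<\dots<u_n<1, \tag{2.10}
$$

taken at $M=\infty$. We use the same formula to define $\Pi$ for finite $M$.

Let $P_n(r)$ be the probability that an interval of length $r$ in the bulk contains exactly $n$ particles. Cutting a large box at both ends of the interval gives

$$
P_n(r)=Ce^{-pr}\iint W_n(u,v)\,\Pi(\mathrm du)\,\Pi(\mathrm dv),\qquad
W_n(u,v)=\big[\mathcal K_r^{(n)}\kappa(\cdot,v)\big](u). \tag{2.11}
$$

Here $v$ lists the leftward reaches of the particles beyond the interval, $\kappa(u,v)=q^{\sum_bc_b}$, and $c_b$ is the number of indices $a$ with $u_a+v_b>1$.

For finite $M$ we replace $\kappa$ by

$$
\kappa(u,v)=\frac1{[M]!}\sum_{\pi\in S_M}q^{\mathrm{inv}\,\pi}\prod_a\Theta(1-u_a-v_{\pi(a)})
=\prod_{b=1}^M\frac{q^{c_b}-q^b}{1-q^b}, \tag{2.12}
$$

where $\mathrm{inv}\,\pi$ counts inversions. The second form is the $q$-rook factorization [16], obtained by choosing $\pi^{-1}(M),\pi^{-1}(M-1),\dots$ in turn. This kernel lies in $[0,1]$ and tends to $q^{\sum_b c_b}$ as $M\to\infty$. By dominated convergence, the double integral in Eq. (2.11) is the limit of its finite-$M$ version.

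### D. A sum rule

In a box of integer length $L$, split each position into integer and fractional parts. The overlaps depend only on the integer parts and on the order of the fractional parts. After summing over the integer parts, the joint density of the fractional parts is symmetric and is constant on each ordering. Hence it is constant.

For a nonzero integer $m$ it follows that $\langle|\sum_je^{2\pi imr_j}|^2\rangle=\langle N\rangle$ and $\langle\sum_je^{2\pi imr_j}\rangle=0$. Truncated correlations decay exponentially, uniformly in $L$, because a unit window is empty with conditional probability at least $e^{-z}$. The structure factor of the infinite fluid therefore obeys

$$
S(2\pi m)=1,\qquad m=\pm1,\pm2,\dots \tag{2.13}
$$

at every temperature and activity.

## III. STRUCTURE OUTSIDE THE CORE

### A. Exact expression

Let $\rho$ be the density and $p_n(r)$ the distribution of the distance to the $n$th neighbor on the right. Differentiating $\sum_n\omega^nP_n$ with respect to both ends of the interval gives $\sum_n\omega^nP_n''=(1-\omega)^2\rho\sum_n\omega^{n-1}p_n$. Therefore

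$$
g(r)=\frac1\rho\sum_{n=1}^\infty p_n(r),\qquad
p_n(r)=\frac1\rho\sum_{j=0}^{n-1}(n-j)P_j''(r). \tag{3.1}
$$

Since the $n$-particle densities are at most $z^n$,

$$
0\le g(r)-\frac1\rho\sum_{n=1}^Np_n(r)\le\frac{z^2}{\rho^2}\,\frac{(zr)^N}{N!}. \tag{3.2}
$$

It remains to find $P_n(r)$. Put $\zeta=xz/q$ and define

$$
F_\pm(w)=\prod_j\frac{w-q^{\pm1}k_j}{w-k_j}, \tag{3.3}
$$

$$
X_l^{(0)}(w)=\frac{w^{1-l}}{\zeta}\left[q^{-l}-F_-(w)\right],\qquad
X_l^{(1)}(w)=w^{-l}\left[q^l-F_+(w)\right]. \tag{3.4}
$$

For $\delta\in\{0,1\}^\nu$, let

$$
D_\delta(w_1,\dots,w_\nu)=\frac{\det\big[X_l^{(\delta_a)}(w_a)\big]}{\det\big[w_a^{-l}\big]\ \prod_{l=0}^{\nu-1}(q^l-q^M)},
\qquad D=\sum_\delta e^{-\delta\cdot w}D_\delta, \tag{3.5}
$$

with rows $a=1,\dots,\nu$ and columns $l=0,\dots,\nu-1$. For penetrable rods, $q^M=0$.

**Our main result is that, for every $n$ and every noninteger $r>1$,**

$$
\boxed{\;
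P_n(r)=Ce^{-pr}\sum_{\nu=0}^n\ \sum_{(m,\delta)}\ \sum_{\delta'}\frac1{b(m,\delta)}
\oint\prod_{a=1}^\nu\left[\frac{\mathrm dw_a}{2\pi i\,w_a}\Big(\frac{xz}{w_a}\Big)^{m_a}e^{d_aw_a}\Theta(d_a)\right]
\prod_{a<b}\Omega_{ab}\;D_\delta(w)D_{\delta'}(w)\;} \tag{3.6}
$$

where

$$
d_a=r+1-m_a-\delta_a-\delta_a',\qquad
\Omega_{ab}=q^{2m_a}\gamma(w_b,w_a)^{m_b-m_a}\times
\begin{cases}\Delta_{ab},&(m_a,\delta_a)=(m_b,\delta_b),\\ \mu_{ab},&\text{otherwise.}\end{cases} \tag{3.7}
$$

The conventions are as follows.

- The integers $m_a\ge1$ sum to $n$, and the pairs $(m_a,\delta_a)$ are listed in nondecreasing lexicographic order.
- The vector $\delta'$ runs over all of $\{0,1\}^\nu$.
- The factor $b(m,\delta)$ is the product of $(q;q)_j$ over the multiplicities $j$ of the distinct pairs.
- The contours are circles $|w_a|=R_a$, with $R_1>z$ and $R_{a+1}>R_a/q$.

For instance, $P_0(r)=Ce^{-pr}$, and

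$$
P_1(r)=Cze^{-pr}\sum_{\delta,\delta'=0}^1\Theta(r-\delta-\delta')\oint\frac{\mathrm dw}{2\pi i\,w^2}\,e^{(r-\delta-\delta')w}X_0^{(\delta)}(w)X_0^{(\delta')}(w).
$$

In the rest of this section $M$ is finite until the last step. Three facts will be needed.

First, it is proved in Appendix B that $D$ is the boundary average of the wave function:

$$
\int\psi_{(w_1,\dots,w_\nu,0,\dots,0)}(u)\,\Pi(\mathrm du)=D(w_1,\dots,w_\nu). \tag{3.8}
$$

Second, since $F_+(qw)F_-(w)=1$, the rows $X^{(1)}(qw)$ and $X^{(0)}(w)$ are proportional. Together with antisymmetry in rows of the same type, this gives

$$
D_\delta=\widetilde D_\delta\prod_{\delta_a=0,\ \delta_b=1}A_{ab}. \tag{3.9}
$$

The rational function $\widetilde D_\delta$ has poles only at $w_a=k_j$. It is bounded as any one variable tends to infinity, and it tends to zero if that variable has $\delta_b=1$.

Third, we need a rule for converting vertical lines into circles. Call lines $\mathrm{Re}\,w_a=R_a>z$ *nested* if they are ordered so that $R_b>R_a/q$ whenever $b$ is "outside" $a$. Let $h(w)$ be rational and bounded as any one variable tends to infinity. Suppose its poles lie only at points $w_a\in[0,z]$ and on hyperplanes $w_b=w_a/q$ with $b$ outside $a$. Consider the region where $d_b<d_a$ for every such polar hyperplane. Appendix C shows that, as distributions in $d$ on this region,

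$$
\int_{\rm lines}e^{d\cdot w}h\prod_a\frac{\mathrm dw_a}{2\pi i\,w_a}
=\prod_a\Theta(d_a)\oint_{|w_a|=R_a}e^{d\cdot w}h\prod_a\frac{\mathrm dw_a}{2\pi i\,w_a}. \tag{3.10}
$$

### B. Expansion in winding numbers

Let $\chi(v)$ be smooth with compact support in $0<v_1<\dots<v_M<1$, and put $\Psi(w)=\int\psi_w(v)\chi(v)\,\mathrm dv$. This function is entire and symmetric. It decays faster than any power in vertical strips, so the integrals below converge absolutely. Define

$$
\Lambda_n(f)=\sum_{m_1+\dots+m_M=n}\ \int_{\rm lines}\prod_{a=1}^M\frac{\mathrm dw_a}{2\pi i\,w_a}\;f\,\Psi\prod_{a<b}\Delta_{ab}\prod_aB_a^{m_a},
\qquad
B_a=\frac{xz}{w_a}e^{-w_a}\prod_{b\ne a}\gamma(w_a,w_b). \tag{3.11}
$$

Here $m_a\ge0$, and the lines are nested with $b$ outside $a$ when $(m_b,b)>(m_a,a)$ lexicographically. Let $Y_n(s)=\Lambda_n\big(e^{\sum_aw_a(s_a+1)}\big)$. We claim that

$$
Y_n(r-u_1,\dots,r-u_M)=\int W_n(u,v)\,\chi(v)\,\mathrm dv. \tag{3.12}
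$$

By the argument of Sec. II A, applied order by order in $z$, it suffices to verify three conditions.

*(i) Coinciding coordinates.* Let $f$ be $w_a-qw_{a+1}$ times a function symmetric in $w_a,w_{a+1}$. We have $(w_a-qw_{a+1})\Delta_{a,a+1}=q(w_a-w_{a+1})$. Exchanging $(w_a,m_a)$ with $(w_{a+1},m_{a+1})$ therefore reverses the sign of the integrand.

If $m_a\ne m_{a+1}$, the exchange maps the lines of one term to those of the other. If $m_a=m_{a+1}$, the two lines are adjacent and no pole prevents their exchange. Hence $\Lambda_n(f)=0$, which implies Eq. (2.3a).

*(ii) Insertion of a particle.* Relabel the integration variables cyclically in $Y_{n-1}(s_2,\dots,s_M,s_1-1)$, and use $\Delta_{b1}/\Delta_{1b}=\gamma(w_1,w_b)/q$. After multiplication by $xzq^{M-1}$, we obtain the terms of $Y_{n-1}(s)$ with an extra factor $w_1B_1$, on the lines belonging to $(m_1+1,m_2,\dots,m_M)$. These are exactly the terms of $\partial_1Y_n$ with $m_1\ge1$.

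In the remaining terms $m_1=0$, the variable $w_1$ is innermost, and its pole at the origin is canceled. For $s_1>0$ its line can be closed to the left, giving zero. This proves Eq. (2.3b) at order $z^n$, with $Y_{-1}=0$.

*(iii) Initial values.* Take $s=-u$. If $n\ge1$, the outermost variable has $m_a\ge1$. Its line can be closed to the right, so $Y_n(-u)=0$.

If $n=0$, expand $\Psi$ over permutations, with $w_a$ attached to $v_{\pi(a)}$. A pair $a<b$ contributes $\Delta_{ab}A_{ab}=\gamma(w_b,w_a)$ if $\pi(a)<\pi(b)$, and $\Delta_{ab}A_{ba}=q$ otherwise. The exponents are $d_a=1-u_a-v_{\pi(a)}$, so $d_b<d_a$ whenever there is a pole, and Eq. (3.10) applies. Taking residues at the origin, innermost variable first, gives $q^{\mathrm{inv}\,\pi}$. Thus $Y_0(-u)=\int\kappa(u,v)\chi(v)\,\mathrm dv$ by Eq. (2.12). This completes the proof of Eq. (3.12).

### C. Average over the boundaries

Let $f^{(a)}$ denote $f$ with $w_a$ and $w_{a+1}$ exchanged. The Demazure–Lusztig operators

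$$
H_af=qf+(w_a-qw_{a+1})\,\frac{f-f^{(a)}}{w_{a+1}-w_a}
$$

satisfy the braid relations. Their products $H_\pi$ along reduced words satisfy $\sum_\pi H_\pi f=\mathrm{Sym}[Af]$ [15]. Property (i) says that $\Lambda_n(H_af)=q\Lambda_n(f)$, and so

$$
\Lambda_n(\mathrm{Sym}[Af])=[M]!\,\Lambda_n(f). \tag{3.13}
$$

The same reasoning applies within any block of variables on adjacent lines that are coupled by factors $\Delta_{ab}$, provided the rest of the integrand is symmetric in that block.

*Left boundary.* By Eq. (3.13) we may replace $e^{-w\cdot u}$ by $\psi_w(u)$ in Eq. (3.12). Averaging over $\Pi(\mathrm du)$ then produces $D(w_1,\dots,w_M)$, by Eq. (3.8).

The function $f$ is now symmetric, so we can relabel the variables to make $m_1\le\dots\le m_M$. A pair with different $m$ carries the factor $\mu_{ab}A_{ab}$ or $\mu_{ab}A_{ba}$, according to its original order. Summing these $A$ factors over the rearrangements of $m$ gives $[M]!/\prod[j]!$, where $j$ runs over the multiplicities of the values $0,1,2,\dots$ in $m$.

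For $r>1$, the lines with $m_a=0$ can be closed to the left, innermost first. The reason is that $D\Psi$ grows there at most like $e^{-2\mathrm{Re}\,w_a}$, against the factor $e^{(r+1)w_a}$. The only pole is $w_a=0$, where all pair factors involving $w_a$ equal 1. This leaves $\nu\le n$ variables with $m_a\ge1$, and the integrand contains $D(w_1,\dots,w_\nu)$.

Next consider a block of $N$ variables with equal $m$. By Eq. (3.9), the terms of $D$ in which $j$ of these variables have $\delta_a=1$ add up to $\mathrm{Sym}[Af_j]/([j]!\,[N-j]!)$. Here Sym and $A$ refer to the block, and $f_j$ is the term with nondecreasing $\delta$, divided by its factors $A_{ab}$ within the block. The function $f_j$ is holomorphic in the strip spanned by the lines of the block.

The block version of Eq. (3.13) therefore retains only nondecreasing $\delta$. It supplies the factor $[N]!/([j]!\,[N-j]!)$ and changes $\Delta_{ab}$ into $\mu_{ab}$ when $\delta_a\ne\delta_b$. Collecting these steps, we obtain

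$$
\iint W_n\,\Pi(\mathrm du)\chi(v)\,\mathrm dv
=\sum_{\nu}\sum_{(m,\delta)}\frac{(q;q)_M}{(q;q)_{M-\nu}\,b(m,\delta)}
\int_{\rm lines}I_{m,\delta}(w)\,\Psi(w,0,\dots,0)\prod_a\frac{\mathrm dw_a}{2\pi i\,w_a}, \tag{3.14}
$$

where

$$
I_{m,\delta}=D_\delta\prod_{a<b}\Omega_{ab}\prod_a\Big(\frac{xz}{w_a}\Big)^{m_a}e^{(r+1-m_a-\delta_a)w_a}.
$$

*Right boundary.* The function $\psi_{(w,0,\dots,0)}(v)$ is a linear combination of terms in which each $w_a$ is attached to a different entry $v_a'$ of $v$. Each pair carries $A_{ab}$ if $w_b$ has the later entry, and $A_{ba}$ otherwise. Multiply such a term by $I_{m,\delta}$ and consider a pair $a<b$.

- There is no pole at $w_a=w_b$, because of the zeros of $\Delta_{ab}$ or $\mu_{ab}$.
- There is no pole at $w_b=qw_a$. When $\mu_{ab}$ is present, its pole is canceled by $\gamma(w_b,w_a)$ or by the factor $A_{ab}$ in Eq. (3.9).
- The pole at $w_b=w_a/q$ has order at most $1+m_b-m_a-\iota-\iota'$. Here $\iota$ indicates that $\delta_a>\delta_b$, and $\iota'$ indicates that $w_b$ has the earlier entry of $v$.

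A pole thus requires $m_b-m_a\ge\iota+\iota'$. For the exponents $d_a=r+1-m_a-\delta_a-v_a'$ this implies $d_b\le d_a$, with strict inequality on the support of $\chi$.

Equation (3.10) therefore applies. Since $\chi$ is arbitrary, $\int W_n(u,v)\Pi(\mathrm du)$ is given by the corresponding sum of circle integrals for almost every $v$. Both sides are continuous in $v$ wherever no $d_a$ vanishes, so the equality extends to repeated and zero entries. For noninteger $r$ it then holds $\Pi$-almost everywhere.

To average over $v$, insert in the line integrals the factor $\langle e^{-\eta\,\xi\cdot w}\rangle$, where $\eta>0$ and $\xi$ has a smooth density with compact support in $0<\xi_1<\dots<\xi_\nu$. This makes the integrals absolutely convergent and turns $d_b\le d_a$ into a strict inequality. By Eq. (3.10), the regularized integrals are uniformly bounded, and they tend to the circle integrals as $\eta\to0$.

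At fixed $\eta$, Fubini's theorem and Eq. (3.8) replace $\psi$ by $D=\sum_{\delta'}e^{-\delta'\cdot w}D_{\delta'}$. The pole count above also holds for these terms, with $v_a'$ replaced by $\delta_a'$ and with $\iota'$ indicating $\delta'_a>\delta'_b$. We apply Eq. (3.10) once more and let $\eta\to0$. The result is the finite sum in Eq. (3.6), with the extra factor $(q;q)_M/(q;q)_{M-\nu}$.

Finally, let $M\to\infty$. The extra factor tends to 1, and $F_\pm$ converge uniformly on the circles. Equation (2.11) then yields Eq. (3.6).

## IV. STRUCTURE INSIDE THE CORE

From now on $M=\infty$. By Eq. (2.9), the probability density for the window $(0,1)$ to contain exactly $n$ particles, at $r_1<\dots<r_n$, is

$$
Ce^{-p}z^nq^{n(n-1)/2}\,\Phi(r_1,\dots,r_n)\,\Phi(1-r_n,\dots,1-r_1). \tag{4.1}
$$

Insert Eq. (2.8) for both factors, with tuples $\mathbf i$ and $\mathbf i'$. The dependence on positions becomes $\prod_{a=0}^ne^{-\lambda_a(r_{a+1}-r_a)}$, where $r_0=0$, $r_{n+1}=1$, and

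$$
\lambda_a=\sum_{b>a}k_{i_b}+\sum_{b>n-a}k_{i_b'}.
$$

Integrals over positions are therefore convolutions of exponentials,

$$
E(r;\lambda_a,\dots,\lambda_b)=\oint\frac{\mathrm ds}{2\pi i}\,\frac{e^{sr}}{(s+\lambda_a)\cdots(s+\lambda_b)}, \tag{4.2}
$$

with the contour enclosing all poles.

Write $\langle\cdots\rangle_n=z^nq^{n(n-1)/2}\sum_{\mathbf i,\mathbf i'}\alpha_{\mathbf i}\alpha_{\mathbf i'}(\cdots)$. Normalizing Eq. (4.1), and then placing the first particle at the origin, gives

$$
\frac{e^p}{C}=\sum_{n\ge0}\big\langle E(1;\lambda_0,\dots,\lambda_n)\big\rangle_n,\qquad
\rho=Ce^{-p}\sum_{n\ge1}\big\langle E(1;\lambda_1,\dots,\lambda_n)\big\rangle_n. \tag{4.3}
$$

Placing in addition the $j$th particle at $r$ gives, for $0<r<1$,

$$
\boxed{\;
g(r)=\frac{Ce^{-p}}{\rho^2}\sum_{n\ge2}\sum_{j=2}^n
\big\langle E(r;\lambda_1,\dots,\lambda_{j-1})\,E(1-r;\lambda_j,\dots,\lambda_n)\big\rangle_n\;} \tag{4.4}
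$$

All terms are positive. Since $\Phi\le1$ and $Ce^{-p}\le1$, the $n$th term is at most $\rho^{-2}z^nq^{n(n-1)/2}/(n-2)!$. The cavity function inside the core is $y(r)=g(r)/q$.

## V. COMPARISON WITH KNOWN RESULTS

The following analytical checks are not needed for the derivation.

*Three particles.* Setting $D=1$ in the winding sum corresponds to an interval with no boundary particles. For $n=3$ and $r>2$, the partitions $(3)$, $(1,2)$, and $(1,1,1)$ then contribute $z^3$ times

$$
\frac{x^2(r-2)^3}{6},\qquad
\frac{qx(2+q)(r-1)^3}{6}+\frac{q^2x(r-1)^2}{2},\qquad
\frac{q^3r^3}{6},
$$

respectively. Their sum equals the direct integral of the Boltzmann factor over three ordered positions.

*Low density.* To the order required, $p=z-xz^2$, $\rho=z-2xz^2$, $C=1$, and $\Phi(u_1,u_2)=1-xz(qu_1+u_2)$. For $r>1$, the first two neighbors give

$$
\rho^2g(r)=z^2-4xz^3+x^2z^3(2-r)\Theta(2-r)+O(z^4).
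$$

For $r<1$, the terms $n=2,3$ of Eq. (4.4) give $q$ times the same expression. Hence $y(r)=1+\rho x^2(2-r)\Theta(2-r)+O(\rho^2)$, as in Ref. [6].

*Sum rule.* Equation (2.13) is equivalent to saying that $\sum_{n\in\mathbb Z}[g(|r+n|)-1]$ does not depend on $r$. At order $\rho^2$, the exact coefficients of Ref. [6] make this sum a quadratic polynomial on $(0,1)$, symmetric about $r=1/2$. Its leading coefficient is

$$
(1-x)(2x^3-x^4)+(-x^3+3x^4-x^5)-x^3=0,
$$

as required.

*Zero temperature.* As $q\to0$ only $k_1=p$ survives, with $pe^p=z$, $\rho=p/(1+p)$, and $C=e^p/(1+p)$. Then $p_1(r)=pe^{-p(r-1)}$ for $r>1$. The term $n=2$ of Eq. (4.4) gives $y(r)=(1+p)e^{p(1-r)}$ for $r<1$, which is the hard-rod cavity function found in Ref. [6].

## VI. SUMMARY AND DISCUSSION

We have obtained the radial distribution function of penetrable rods at arbitrary temperature and activity. Once the roots of Eq. (2.6) are known, Eq. (4.3) fixes the density and the constant $C$. Equations (3.1) and (3.6) then give $g(r)$ outside the core, and Eq. (4.4) gives it inside. These formulas cover the domains of both the LT and the HT theory, as well as the states where neither is accurate.

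The shell structure familiar from hard rods survives, through the step functions in Eq. (3.6). What changes is that the single power in the hard-rod Laplace transform becomes a sum over partitions, with determinants accounting for the particles beyond the two ends. The exponential mixing found in Sec. II C also excludes the crystal contemplated in Refs. [5,6], in agreement with Ref. [9].

The solution is a convergent series rather than an elementary closed form. Many terms may be needed at high activity or large distance, and we have not evaluated it numerically. The correlation length has not been extracted from it. The method relies on the ordering of particles on a line and does not extend directly to three dimensions.

## APPENDIX A: SOLUTION OF EQUATION (2.6)

We use the convexity method of Yang and Yang [17]. Put $\theta_j=\ln k_j$ and $\ell=-\ln q$. Then $\ln[\gamma(k_j,k_l)/q]=\vartheta(\theta_j-\theta_l)$, where

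$$
\vartheta(\theta)=\ln\frac{\sinh[(\theta+\ell)/2]}{\sinh[(\theta-\ell)/2]}.
$$

This function is odd. On $(\ell,\infty)$ it is positive and decreasing, with an integrable divergence at $\ell$. Equations (2.6) are the stationarity conditions of

$$
\sum_j\left[e^{\theta_j}+\tfrac12\theta_j^2-\theta_j\ln(xzq^{M-1})\right]-\sum_{j<l}\int_\ell^{\theta_j-\theta_l}\vartheta(\theta)\,\mathrm d\theta .
$$

This expression is strictly convex and coercive on the region $\theta_j-\theta_{j+1}\ge\ell$. Its minimum is interior, because widening a gap equal to $\ell$ lowers it with infinite slope. This proves existence and uniqueness for finite $M$.

By Eq. (2.7), $k_j\le zq^{j-1}$. Multiplying the first $j$ Bethe equations gives

$$
\prod_{i\le j}k_ie^{k_i}=(xz)^jq^{j(j-1)}\prod_{i\le j<l}\gamma(k_i,k_l),
$$

and every factor $\gamma$ here exceeds 1. Hence, uniformly in $M$, each $k_j$ is bounded away from zero and each $k_{j+1}/k_j$ is bounded away from $q$.

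Choose a subsequence along which all roots converge. The products in Eqs. (2.6) and (3.3) converge uniformly, since $k_l/k_j<q^{l-j}$ for $l>j$.

For finite $M$, Eq. (2.8) holds with $[M-n]!/[M]!$ in place of $x^n$. In its inner product, each factor with $l<i_a$ lies in $(0,q)$. The factors with $l>i_a$ have a product at most $\prod_{j\ge1}(1-q^{j+1})/(1-q^j)=1/x$. Thus $\alpha_{\mathbf i}\le x^{-n}\prod_aq^{i_a-n}$, and dominated convergence gives Eqs. (2.7) and (2.8) for $M=\infty$.

Equation (2.9) then identifies $\Phi$ independently of the subsequence. The function $\Phi(u_1)=\sum_i\alpha_ie^{-k_iu_1}$, with all $\alpha_i>0$, determines the roots by uniqueness of the Laplace transform. The full sequence therefore converges.

## APPENDIX B: DERIVATION OF EQUATION (3.8)

It suffices to treat $\nu=M$. Indeed, $F_+(0)=q^M$, so sending $w_\nu\to0$ in $D$ removes the last row, the last column, and the factor $q^{\nu-1}-q^M$.

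Let $Z(w)$ denote the left side of Eq. (3.8), which is entire. The function $D$ is also entire. Its entries are

$$
X_l^{(0)}+e^{-w}X_l^{(1)}=\frac{w^{-l}}{\zeta}\left[q^{-l}w+q^l\zeta e^{-w}-t(w)\right],\qquad t=wF_-+\zeta e^{-w}F_+,
$$

and Eq. (2.6) says precisely that the residues of $t$ cancel.

### 1. Reduction to the nonexponential parts

We integrate term by term, using

$$
\int_{0<u_1<\dots<u_n<1}e^{-\lambda\cdot u}\,\mathrm du
=\sum_{j=0}^n\ \prod_{a\le j}\frac1{\lambda_a+\dots+\lambda_j}\ \prod_{a>j}\frac{-e^{-\lambda_a}}{\lambda_{j+1}+\dots+\lambda_a}.
$$

This gives $Z=\sum_\delta e^{-\delta\cdot w}Z_\delta$. Let $J=\{b:\delta_b=1\}$. Then $Z_\delta$ equals $\prod_{a\notin J,\,b\in J}A_{ab}$ times a rational function with two properties:

- It tends to zero when a variable in $J$ tends to infinity.
- Its poles involving such variables lie on hyperplanes $\sum_{b\in S}w_b=\text{const}$, with $S\subset J$. Poles at coinciding variables within $J$ cancel by symmetry.

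By Eq. (3.9), $D_\delta$ has the same properties.

Assume that $Z_0=D_0$, where the subscript 0 means $J=\emptyset$. If $Z\ne D$, take a minimal set $J$ with $Z_\delta\ne D_\delta$. On a hyperplane $\sum_Sw_b=\text{const}$ with $S\subset J$, the only other exponential proportional to that of $J$ is that of $J\setminus S$. Its coefficient in $Z-D$ vanishes by minimality.

Nonproportional exponentials are linearly independent over rational functions, and $Z-D$ is entire. Hence $Z_\delta-D_\delta$ has no pole on this hyperplane. After division by $\prod A_{ab}$, it has no poles in the variables of $J$ and decays at infinity. It is therefore zero, a contradiction. Only $Z_0=D_0$ remains to be proved.

### 2. Explicit forms

Applying Eq. (2.3b) $n$ times to Eq. (2.10) gives

$$
e^p\,\Pi_n(u)=\sum_{\mathbf i}\prod_{a=1}^n\left[k_{i_a}e^{k_{i_a}u_{n+1-a}}\prod_{l\notin\{i_1,\dots,i_a\}}\frac{k_{i_a}-k_l/q}{k_{i_a}-k_l}\right].
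$$

The function $N=e^pZ_0$ is obtained by integrating this against $\psi_w$ over $0<u_1<\dots<u_n<\infty$, for large $\mathrm{Re}\,w_a$, and summing over $n$. Each term has the denominators $\sum_{b\le a}(w_{j_b}-k_{i_b})$, $a=1,\dots,n$, where $w_{j_b}$ is attached to $u_{n+1-b}$.

On the other side, $\sum_{l=0}^M(-1)^le_l(k)X_l^{(0)}=0$, where the $e_l$ are the elementary symmetric polynomials. We use this relation to exchange column 0 for column $M$. The product of the Bethe equations is $e^p\prod_jk_j=\zeta^Mq^{M^2}$, and we find $e^pD_0=\widetilde N$, where

$$
\widetilde N=\frac{\det\left[w_a^{1-l}\big(q^{-l}-F_-(w_a)\big)\right]}{\det\left[w_a^{1-l}\right]\prod_{l=1}^M(q^{-l}-1)},\qquad l=1,\dots,M.
$$

We now show that $N=\widetilde N$ for arbitrary $k$, by a residue recursion of the Izergin–Korepin type [18].

### 3. Comparison of poles

First, $N$ has no pole on a hyperplane $\sum_Sw=\sum_Tk$ with $|S|=|T|=n\ge2$. The residue there contains the factor

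$$
\varrho(S,T)=\sum\ \prod_{a<b}\frac{(w_a-qw_b)(k_a-k_b/q)}{(w_a-w_b)(k_a-k_b)}\ \prod_{a=1}^{n-1}\frac1{\sum_{b\le a}(w_b-k_b)},
$$

where the sum runs over all orderings of $S$ and of $T$, and the variables are restricted to the hyperplane. By symmetry, $\varrho$ has no poles at $w_a=w_b$ or $k_a=k_b$.

Any other pole of $\varrho$ belongs to proper subsets $(S',T')$ and, with opposite sign, to their complements. Its residue is $\varrho(S',T')\,\varrho(S\setminus S',T\setminus T')$ times the difference of the two products of pair factors linking the parts. For $n=2$ this difference vanishes, because at $w=k$ the pair factor is $1/\mu_{12}$, which is symmetric. For $n\ge3$, one of the two factors $\varrho$ vanishes by induction. Thus $\varrho$ is a polynomial that is homogeneous of degree $1-n<0$, and so it is zero.

The remaining poles are simple and lie at $w_a=k_i$. At $w_M=k_i$, the definition of $N$ gives

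$$
\operatorname{Res}N=\frac{k_i}{[M]}\prod_{l\ne i}\frac{k_i-k_l/q}{k_i-k_l}\ \prod_{a<M}\frac{k_i-qw_a}{k_i-w_a}\;N', \tag{B1}
$$

where $N'$ is the same function with $w_M$ and $k_i$ removed.

The function $\widetilde N$ obeys the same recursion. To see this, take the residue in the last row. Then, in both determinants, subtract from each original column $l\ge2$ the original column $l-1$ divided by $k_i$. Finally use $(1-w/k_i)F_-=(1-qw/k_i)F_-'/q$, where $F_-'$ omits the root $k_i$. This gives Eq. (B1).

By induction on $M$, starting from $N=\widetilde N=1$ at $M=0$, the symmetric function $N-\widetilde N$ has no poles in $w$. It is bounded in each variable, so it is independent of $w$. Both $N$ and $\widetilde N$ tend to 1 when $w\to\infty$ along a generic ray. Hence $N=\widetilde N$.

## APPENDIX C: DERIVATION OF EQUATION (3.10)

The statement is local in $d$, so we test it near a point $d^0$ of the allowed region.

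Suppose first that all $d_a^0>0$. The Laplace transform of a test function supported near $d^0$ decays rapidly in the left half-planes. The innermost line can then be closed into its circle, followed by the next line, and so on. No pole is crossed, and Eq. (3.10) follows.

Otherwise, let $\mathcal B$ be the set of indices at which $d_a^0$ is smallest. A variable in $\mathcal B$ shares no polar hyperplane with a variable outside it, since that variable would have a smaller $d^0$. All its poles therefore lie to the left of its line. Moreover, $h/w_b$ is a proper rational function of that variable.

Inverting first in the variables of $\mathcal B$ thus gives $\prod_{b\in\mathcal B}\Theta(d_b)$ times a sum of residues. This sum depends continuously on those $d_b$ and is polynomially bounded on the remaining lines.

If the smallest $d^0_a$ is negative, the distribution vanishes near $d^0$. If it is zero, the distribution has no part concentrated on the planes $d_b=0$. It is then determined by its values for $d_b>0$, which were found in the first case.
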